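\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OP}{\mathcal O_{\mathbb P}}

\begin{document}

\title{A short proof of uniform asymptotic normality in high-dimensional precision matrix estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Jankov\'a and van de Geer that the entries of the de-sparsified nodewise Lasso are asymptotically normal, uniformly over sub-Gaussian designs whose precision matrix has bounded spectrum and row sparsity $o(\sqrt n/\log p)$. The proof compares each unnormalized Lasso column with the true column multiplied by the \emph{estimated} noise level. A single deterministic inequality for this difference controls both the column and the noise level. The only probabilistic tools are a Chernoff bound and the central limit theorem.
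\end{abstract}

\section{Introduction}

We study inference for one entry of a large inverse covariance matrix. The data are independent, identically distributed, centred vectors $X_1,\dots,X_n\in\R^p$, which form the rows of a matrix $\mathbf X$. Their covariance matrix is $\Sigma_0$, and the target is the precision matrix $\Theta_0:=\Sigma_0^{-1}$. For Gaussian data, the non-zero off-diagonal entries of $\Theta_0$ are the edges of the conditional independence graph.

When $p$ exceeds $n$, estimation requires a penalty, and its bias stands in the way of confidence intervals. \citet{JG17} correct the nodewise Lasso for this bias. Their main result (Theorem 1 there) says that each corrected entry has a Gaussian limit, uniformly over a class of sparse models. Our aim is a simpler proof of this result, starting from the definition of the estimator.

\subsection{Overview of related work}

Nodewise regression is due to \citet{MB06}. It was used for bias correction in linear models by \citet{ZZ14} and \citet{GBRD14}. Other asymptotically normal estimators of the entries of $\Theta_0$ were built from pairwise regressions by \citet{RSZZ15} and from the graphical Lasso by \citet{JG15}. For a survey, see \citet{JG18}.

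The substantial step in the proof of \citet{JG17} is the $\ell_1$-rate of the nodewise Lasso, which they import from Theorem 2.4 of \citet{GBRD14}. That rate is obtained by bounding the error of the regression coefficients, then that of the noise level, and then that of their quotient.

Another approach estimates a column of $\Theta_0$ directly, by an $\ell_1$-penalized quadratic program \citep{LL15}. Its relation to the nodewise Lasso is pointed out by \citet{LT25} and \citet{VO26}. This is the point of view closest to ours, and we return to it in Section~\ref{sec:comparison}.

\subsection{Contributions and outline}

We measure the error of the nodewise Lasso on a random scale, chosen so that the error solves a linear equation with a small right-hand side. The relative error of the noise level is then one coordinate of the error vector. The three estimates above become a single one, which takes a few lines and needs no earlier result on the Lasso. The proof gives explicit constants and does not require $p\to\infty$.

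Section~\ref{sec:est} defines the estimator and derives the identities we need. Section~\ref{sec:main} states the main theorem, followed by two complements that its proof does not use. One shows that the constant in the tuning parameter cannot be arbitrary. The other recovers the rates in supremum norm. Section~\ref{sec:comparison} compares the argument with earlier ones, and Section~\ref{sec:concl} concludes. All proofs are in the Supplementary material below.

\medskip\noindent
\textit{Notation.} We write $e_j$ for the $j$-th unit vector, $\Theta^0_j$ for the $j$-th column of $\Theta_0$, and $\hat\Sigma:=\mathbf X^T\mathbf X/n$. The $j$-th column of $\mathbf X$ is $\mathbf X_j$, and the other columns form $\mathbf X_{-j}$. For a matrix, $\|A\|_\infty:=\max_{k,l}|A_{kl}|$. The dimension $p\ge2$, the sparsity $s$ and the law of $X_1$ may depend on $n$.

\section{De-sparsified nodewise Lasso}\label{sec:est}

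For $\lambda_j>0$, let $\hat\gamma_j=(\hat\gamma_{j,k})_{k\ne j}$ be any minimizer of
$$Q_j(\gamma):=\|\mathbf X_j-\mathbf X_{-j}\gamma\|_2^2/n+2\lambda_j\|\gamma\|_1 .$$
Let $\hat\Gamma_j\in\R^p$ have $1$ in position $j$ and $-\hat\gamma_{j,k}$ in position $k\ne j$. The estimated noise level, the columns of the nodewise Lasso $\hat\Theta$, and the de-sparsified estimator are
$$\hat\tau_j^2:=\hat\Gamma_j^T\hat\Sigma\hat\Gamma_j+\lambda_j\|\hat\gamma_j\|_1,\qquad
\hat\Theta_j:=\hat\Gamma_j/\hat\tau_j^2,\qquad
\hat T:=\hat\Theta-\hat\Theta^T(\hat\Sigma\hat\Theta-I).$$
If $\hat\tau_j^2=0$, define $\hat\Theta_j$ arbitrarily. The proofs show that this event is negligible. By definition,
\begin{equation}\label{tau}
\hat\tau_j^2\le\min_\gamma Q_j(\gamma)\le Q_j(0)=\hat\Sigma_{jj}.
\end{equation}

The Karush--Kuhn--Tucker (KKT) conditions for $Q_j$ read $(\hat\Sigma\hat\Gamma_j)_k=-\lambda_j\kappa^j_k$ for $k\ne j$, where $|\kappa^j_k|\le1$ and $\kappa^j_k\hat\Gamma_{j,k}=|\hat\Gamma_{j,k}|$. They give $\hat\Gamma_j^T\hat\Sigma\hat\Gamma_j=(\hat\Sigma\hat\Gamma_j)_j-\lambda_j\|\hat\gamma_j\|_1$, that is, $(\hat\Sigma\hat\Gamma_j)_j=\hat\tau_j^2$. Setting $\kappa^j_j:=0$, we have
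\begin{equation}\label{kkt}
\hat\Sigma\hat\Gamma_j=\hat\tau_j^2e_j-\lambda_j\kappa^j .
\end{equation}
The true column satisfies a similar equation, $\hat\Sigma\Theta^0_j=e_j+\xi^j$, where $\xi^j:=(\hat\Sigma-\Sigma_0)\Theta^0_j$. We eliminate $e_j$ between the two:
\begin{equation}\label{w}
w^j:=\hat\Gamma_j-\hat\tau_j^2\Theta^0_j
\qquad\text{satisfies}\qquad
\hat\Sigma w^j=-\lambda_j\kappa^j-\hat\tau_j^2\xi^j .
\end{equation}
This vector carries both errors of interest, because
\begin{equation}\label{both}
w^j_j=1-\hat\tau_j^2\Theta^0_{jj},\qquad
\hat\Theta_j-\Theta^0_j=w^j/\hat\tau_j^2 .
\end{equation}

It also determines the remainder in the expansion of $\hat T$. Since $\hat\Sigma\Theta^0_i=e_i+\xi^i$,
$$(\Theta^0_i)^T(\hat\Sigma\hat\Theta_j-e_j)=\hat\Theta_{ij}-\Theta^0_{ij}+(\xi^i)^T\hat\Theta_j,$$
and hence $\hat T_{ij}-\Theta^0_{ij}=-(\xi^i)^T\hat\Theta_j-(\hat\Theta_i-\Theta^0_i)^T(\hat\Sigma\hat\Theta_j-e_j)$. Inserting \eqref{kkt} and \eqref{both} gives the decomposition of \citet{JG17} in the form
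\begin{equation}\label{dec}
\hat T_{ij}-\Theta^0_{ij}=-(\Theta^0_i)^T(\hat\Sigma-\Sigma_0)\Theta^0_j+R_{ij},\qquad
R_{ij}:=\frac{\lambda_j(w^i)^T\kappa^j}{\hat\tau_i^2\hat\tau_j^2}-\frac{(\xi^i)^Tw^j}{\hat\tau_j^2}.
\end{equation}

\section{Theoretical results}\label{sec:main}

We keep the conditions of \citet{JG17} and their labels. The constants $L\ge1$ and $K,\omega>0$ do not depend on $n$.
\begin{itemize}
\item[A1] (Bounded spectrum) The eigenvalues of $\Theta_0$ lie in $[1/L,L]$.
\item[A2] (Sparsity) $s\log p/n\to0$.
\item[A3] (Sub-Gaussianity) $\E\exp\{(a^TX_1)^2/K^2\}\le2$ whenever $\|a\|_2\le1$.
\end{itemize}
Let $\mathcal G(s)$ be the set of precision matrices that satisfy A1 and have at most $s$ non-zero entries in each column. The first lemma is deterministic. Its hypothesis involves the sample only through
$$\delta:=\max\{\|\hat\Sigma-\Sigma_0\|_\infty,\ \|(\hat\Sigma-\Sigma_0)\Theta_0\|_\infty\}.$$

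\begin{lemma}\label{lem:det}
Let $\Theta_0\in\mathcal G(s)$, and suppose that $4L\delta\le\lambda_j\le1/(8Ls)$ for all $j$. Then for all $i,j$,
$$\|w^j\|_1\le16Ls\lambda_j,\qquad \hat\tau_j^2\ge\frac1{2L},\qquad |R_{ij}|\le72L^3s\lambda_i\lambda_j .$$
\end{lemma}

For a Gaussian limit, the remainder should be $o_{\PP}(n^{-1/2})$ and the variance
$\sigma_{ij}^2:=\mathrm{var}\big((\Theta^0_i)^TX_1X_1^T\Theta^0_j\big)$
should not degenerate. This is the role of two further conditions.
\begin{itemize}
\item[A2$^*$] $s\log p/\sqrt n\to0$.
\item[A4] $\sigma_{ij}\ge\omega$.
\end{itemize}
A supremum over $\mathcal G(s)$ runs over all centred laws that satisfy A3 and have precision matrix in $\mathcal G(s)$. A supremum over $\tilde{\mathcal G}(s)$ runs over those that also satisfy A4. Put $c_0:=16K^2L^2$.

\begin{theorem}[Asymptotic normality]\label{thm:an}
Assume A2$^*$ and A3. Let $c_0\sqrt{\log p/n}\le\lambda_j\le C\sqrt{\log p/n}$ for all $j$, where $C$ is any constant. Then for every pair $(i,j)$, which may depend on $n$, and every $z\in\R$,
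$$\lim_{n\to\infty}\ \sup_{\tilde{\mathcal G}(s)}
\Big|\PP\big(\sqrt n(\hat T_{ij}-\Theta^0_{ij})/\sigma_{ij}\le z\big)-\Phi(z)\Big|=0,$$
where $\Phi$ is the standard normal distribution function.
\end{theorem}

\subsection{The tuning parameters}\label{sec:tuning}

Theorem 1 of \citet{JG17} writes the tuning condition as $\lambda_j\asymp\sqrt{\log p/n}$. It is deduced from their Lemma 1, which asks for a sufficiently large lower constant, and $c_0$ is an explicit value for that constant. This reading is forced, because the conclusion can fail with a small constant.

\begin{lemma}\label{lem:small}
Let $p=n$, $X_1\sim\mathcal N(0,I)$ and $\lambda_j=\frac14\sqrt{\log p/n}$. Then $\sqrt n(\hat T_{11}-\Theta^0_{11})\to\infty$ in probability, although $s=1$ and $\sigma_{11}^2=2$.
\end{lemma}

\subsection{Rates of convergence}\label{sec:rates}

The vector $w^j$ also gives the rates in Theorem 2 of \citet{JG17}, which match the lower bounds of \citet{RSZZ15}. Under A2$^*$ they follow from Lemma~\ref{lem:det} and the Chernoff bound. To reach A2, one line in the proof of that lemma has to be replaced.

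\begin{theorem}[Rates of convergence]\label{thm:rates}
Assume A2 and A3. Fix $\nu\ge1$ and let $c_0\nu\sqrt{\log p/n}\le\lambda_j\le C\sqrt{\log p/n}$ for all $j$. There is a constant $C'$, depending only on $K,L,C,\nu$, such that for all large $n$ and all $i,j$,
\begin{align*}
\sup_{\mathcal G(s)}\PP\Big(|\hat T_{ij}-\Theta^0_{ij}|\ge C'\max\Big\{\frac1{\sqrt n},\frac{s\log p}n\Big\}\Big)&\le7e^{-\nu},\\
\sup_{\mathcal G(s)}\PP\Big(\|\hat T-\Theta_0\|_\infty\ge C'\max\Big\{\sqrt{\frac{\log p}n},\frac{s\log p}n\Big\}\Big)&\le7p^{-2\nu}.
\end{align*}
\end{theorem}

The original statement leaves the upper bound on $\lambda_j$ implicit. One is needed, since a very large penalty gives $\hat T_{jj}=1/\hat\Sigma_{jj}$.

\section{Further comparison to previous work}\label{sec:comparison}

The established proof compares $\hat\Gamma_j$ with $\Theta^0_j/\Theta^0_{jj}$, the coefficient vector of the population regression. Before the remainder in \eqref{dec} can be bounded, it passes through four stages:
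\begin{enumerate}
\item a compatibility condition for the random designs $\mathbf X_{-j}$;
\item prediction and $\ell_1$ oracle inequalities for $\hat\gamma_j$;
\item a rate for $\hat\tau_j^2$, which involves the residual sum of squares, the empirical variance of the population residuals and the penalty $\lambda_j\|\hat\gamma_j\|_1$;
\item a perturbation bound for the quotient $\hat\Gamma_j/\hat\tau_j^2$, which involves $\|\Theta^0_j\|_1$.
\end{enumerate}
See \citet{GBRD14}. The last three stages recur in \citet{JG16}.

We compare $\hat\Gamma_j$ with $\hat\tau_j^2\Theta^0_j$ instead. Stages 3 and 4 then reduce to the identities \eqref{both}. The population regression, the prediction bound and $\|\Theta^0_j\|_1$ never appear. There is no circularity, because the analysis of \eqref{w} needs only an upper bound on $\hat\tau_j^2$, which \eqref{tau} provides. What remains of stages 1 and 2 is the pair of inequalities \eqref{key} and \eqref{lower} below.

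The other ingredients are known. Identity \eqref{kkt} is from \citet{GBRD14}. Splitting a vector on and off the support is the usual Lasso argument, as in \citet{BRT09}. The entrywise comparison of $\hat\Sigma$ with $\Sigma_0$ is as in \citet{GB09}. The additional step for Theorem~\ref{thm:rates} is a first-moment version of the small-ball method of \citet{KM15} and \citet{LM17}.

\citet{LL15} minimize $\frac12\theta^T\hat\Sigma\theta-\theta_j+\mu\|\theta\|_1$, a program in which no noise level occurs. \citet{VO26} use this program, with $\mu$ fixed in advance, for inference in linear regression. They note that the nodewise Lasso is also a minimizer once the $j$-th coordinate is left unpenalized. By \eqref{kkt}, the penalty level is then $\mu=\lambda_j/\hat\tau_j^2$, which depends on the solution and has no upper bound a priori. Our proof can be read as the usual analysis of that program, carried out on the scale where the penalty level is $\lambda_j$ again. To our knowledge, this rescaling has not been used before to remove the separate analysis of the noise level.

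\section{Conclusions}\label{sec:concl}

Uniform asymptotic normality of the de-sparsified nodewise Lasso follows from one inequality for $\hat\Gamma_j-\hat\tau_j^2\Theta^0_j$ and elementary probability. Together with any uniformly consistent estimator of $\sigma_{ij}$, it yields honest confidence intervals. Such estimators are the subject of separate lemmas in \citet{JG17}, which we have not revisited.

\newpage
\section*{Supplementary material}

Section~\ref{sec:proofs} begins with the proofs of Lemma~\ref{lem:det} and Theorem~\ref{thm:an}. Its subsections treat the two complements. The Chernoff bound is proved in Appendix~\ref{sec:conc}.

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Write $w,\kappa,\xi,\lambda$ for $w^j,\kappa^j,\xi^j,\lambda_j$. Let $S$ be the support of $\Theta^0_j$, so that $j\in S$ and $|S|\le s$. For $k\notin S$ we have $w_k=\hat\Gamma_{j,k}$, hence $\kappa_kw_k=|w_k|$. Therefore
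$$\kappa^Tw\ge\|w\|_1-2\sum_{k\in S}|w_k|\ge\|w\|_1-2\sqrt s\,\|w\|_2 .$$
By \eqref{tau}, $\hat\tau_j^2\le L+\delta\le2L$, so $\|\hat\tau_j^2\xi\|_\infty\le2L\delta\le\lambda/2$. Multiplying \eqref{w} by $w^T$ now gives
\begin{equation}\label{key}
0\le w^T\hat\Sigma w\le2\lambda\sqrt s\,\|w\|_2-\tfrac12\lambda\|w\|_1 .
\end{equation}
In particular $\|w\|_1\le4\sqrt s\,\|w\|_2$. Since $16s\delta\le1/(2L)$, it follows that
\begin{equation}\label{lower}
w^T\hat\Sigma w\ge w^T\Sigma_0w-\delta\|w\|_1^2\ge\|w\|_2^2/(2L).
\end{equation}
Comparing \eqref{key} with \eqref{lower}, we obtain $\|w\|_2\le4L\lambda\sqrt s\le1/2$ and $\|w\|_1\le16Ls\lambda$. The $j$-th coordinate of $w$ is $1-\hat\tau_j^2\Theta^0_{jj}$, so $\hat\tau_j^2\ge1/(2\Theta^0_{jj})\ge1/(2L)$. Finally, \eqref{dec} and $\delta\le\lambda_i/(4L)$ give
\[
|R_{ij}|\le4L^2\lambda_j\|w^i\|_1+2L\delta\|w^j\|_1\le(64L^3+8L)s\lambda_i\lambda_j .\qedhere
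\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
It suffices to prove convergence to $\mathcal N(0,1)$ along an arbitrary sequence of admissible laws. Passing to subsequences, we may assume that $p\to\infty$ or that $p$ is constant.

Suppose that $p\to\infty$. By \eqref{delta} below, with $x=4\sqrt{\log p/n}$, we have $4L\delta\le\min_j\lambda_j$ with probability at least $1-4p^{-2}$. By A2$^*$, $s\max_j\lambda_j\to0$. So Lemma~\ref{lem:det} applies with probability tending to one, and gives
$$\sqrt n\,|R_{ij}|\le72L^3C^2s\log p/\sqrt n\to0 .$$
If $p$ is constant, then $\delta$ and the $\lambda_j$ are $\OP(n^{-1/2})$, and the eigenvalues of $\hat\Sigma$ are at least $1/L-p\delta$. Thus $w^j=\OP(n^{-1/2})$ by \eqref{tau} and \eqref{w}, $1/\hat\tau_j^2=\OP(1)$ by \eqref{both}, and $R_{ij}=\OP(1/n)$.

In both cases \eqref{dec} and A4 yield
$$\frac{\sqrt n(\hat T_{ij}-\Theta^0_{ij})}{\sigma_{ij}}
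=-\frac1{\sigma_{ij}\sqrt n}\sum_{k=1}^n(Y_k-\E Y_k)+o_{\PP}(1),\qquad
Y_k:=(\Theta^0_i)^TX_kX_k^T\Theta^0_j .$$
By Lemma~\ref{lem:conc}, $\E\exp\{|Y_1|/(LK)^2\}\le2$, so the third absolute moments of the $Y_k$ are bounded uniformly in $n$. As $\sigma_{ij}\ge\omega$, Lyapunov's central limit theorem completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:tuning}}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Put $\lambda:=\lambda_1$ and $m:=\lceil\sqrt n/(\log n)^{3/4}\rceil$. Given the column $\mathbf X_1$, the variables $\hat\Sigma_{1k}$, $k\ge2$, are independent $\mathcal N(0,\hat\Sigma_{11}/n)$. When $\hat\Sigma_{11}\ge1/2$, each exceeds $2\lambda$ with conditional probability at least $1-\Phi(\sqrt{(\log n)/2})=n^{-1/4+o(1)}$. By Chebyshev's inequality, at least $m$ of them do so with probability tending to one.

Let $\gamma$ equal $\lambda$ on $m$ such coordinates and zero elsewhere. By \eqref{tau},
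$$\hat\tau_1^2\le Q_1(\gamma)\le\hat\Sigma_{11}-4m\lambda^2+(m+m^2\delta)\lambda^2+2m\lambda^2
=\hat\Sigma_{11}-m\lambda^2(1-m\delta).$$
Since $\hat\Gamma_1^T\hat\Sigma\hat\Gamma_1\le\hat\tau_1^2$, we also have
$\hat T_{11}=2/\hat\tau_1^2-\hat\Gamma_1^T\hat\Sigma\hat\Gamma_1/\hat\tau_1^4\ge1/\hat\tau_1^2\ge2-\hat\tau_1^2$. Hence
$$\sqrt n(\hat T_{11}-1)\ge\sqrt n(1-\hat\Sigma_{11})+\sqrt n\,m\lambda^2(1-m\delta).$$
The first term is $\OP(1)$. In the second, $m\delta=o_{\PP}(1)$ by \eqref{delta}, while $\sqrt n\,m\lambda^2\ge(\log n)^{1/4}/16\to\infty$.
\end{proof}

\subsection{Proofs for Section \ref{sec:rates}}

Only here do we use two standard inequalities for independent random signs $\epsilon_k$, independent of the data. Let $F:\R_+\to\R_+$ be convex and increasing. Symmetrization \citep[Lemma 2.3.1]{VW96} states that, over a separable class of integrable functions $f$,
$$\E F\Big(\sup_f\Big|\sum_k\big(f(X_k)-\E f(X_k)\big)\Big|\Big)\le\E F\Big(2\sup_f\Big|\sum_k\epsilon_kf(X_k)\Big|\Big).$$
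Contraction \citep[Theorem 4.12]{LT91} gives, for bounded $V\subset\R^n$,
$$\E F\Big(\sup_{v\in V}\Big|\sum_k\epsilon_k|v_k|\Big|\Big)\le\E F\Big(2\sup_{v\in V}\Big|\sum_k\epsilon_kv_k\Big|\Big).$$

\begin{proof}[Proof of Theorem \ref{thm:rates}]
We first find a substitute for \eqref{lower}. Let $U:=u^TX_1$ with $\|u\|_2=1$. Condition A3 gives $\E U^{2m}\le m!K^{2m}$ for all $m\geq1$, and hence $\E\cosh(tU)\le e^{t^2K^2/2}$. By H\"older's inequality,
$$\E|U|\ge(\E U^2)^{3/2}(\E U^4)^{-1/2}\ge\alpha:=(2L^3K^4)^{-1/2}.$$
Let $Z:=\sup_{\|u\|_1\le1}\big|\|\mathbf Xu\|_1/n-\E|u^TX_1|\big|$. For $t>0$, symmetrization and contraction give
$$\E e^{tZ}\le\E\exp\Big(\frac{4t}n\Big\|\sum_k\epsilon_kX_k\Big\|_\infty\Big)\le2p\,e^{8t^2K^2/n}.$$
So $\PP(Z>y)\le2p\exp\{-ny^2/(32K^2)\}$. By A2, for large $n$ we have $Z\le\alpha/(8\sqrt s)$ except with probability $p^{-2\nu}$. By \eqref{delta} with $x=4\nu\sqrt{\log p/n}$, for large $n$ we have $4L\delta\le\min_j\lambda_j\le1$ except with probability $4p^{-2\nu}$.

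Suppose that both events hold, and let $w=w^j$. The derivation of \eqref{key} used only $4L\delta\le\lambda_j$ and $\delta\le L$, so \eqref{key} holds and $\|w\|_1\le4\sqrt s\,\|w\|_2$. In place of \eqref{lower} we have
$$(w^T\hat\Sigma w)^{1/2}\ge\|\mathbf Xw\|_1/n\ge\alpha\|w\|_2-Z\|w\|_1\ge\tfrac12\alpha\|w\|_2 .$$
Thus $\|w\|_2\le8\lambda_j\sqrt s/\alpha^2$, which is at most $1/2$ for large $n$ by A2. As in Lemma~\ref{lem:det}, $\|w\|_1\le32s\lambda_j/\alpha^2$ and $\hat\tau_j^2\ge1/(2L)$. Therefore $\max_{i,j}|R_{ij}|$ is at most a constant times $s\log p/n$, except with probability $5p^{-2\nu}\le5e^{-\nu}$.

It remains to bound the linear term of \eqref{dec} by Lemma~\ref{lem:conc}. For one entry, take $x=2\sqrt{\nu/n}$, which adds $2e^{-\nu}$ to the exceptional probability. For all entries, take $x=4\nu\sqrt{\log p/n}$ and a union bound, which adds at most $2p^{-2\nu}$.
\end{proof}

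\appendix
\section{Concentration for sub-Gaussian design}\label{sec:conc}

The following is a standard form of Bernstein's inequality.

\begin{lemma}\label{lem:conc}
Assume A3, and let $\|a\|_2,\|b\|_2\le1$ and $0<x\le2$. Then $Y:=a^TX_1X_1^Tb/K^2$ satisfies $\E e^{|Y|}\le2$, and
$$\PP\big(|a^T(\hat\Sigma-\Sigma_0)b|>K^2x\big)\le2e^{-nx^2/4}.$$
If A1 also holds, then
\begin{equation}\label{delta}
\PP(\delta>LK^2x)\le4p^2e^{-nx^2/4}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|Y|\le\{(a^TX_1)^2+(b^TX_1)^2\}/(2K^2)$, so $\E e^{|Y|}\le2$ by convexity and A3. For $|t|\le1$ the exponential series gives $e^{tY}\le1+tY+t^2(e^{|Y|}-1)$, and hence $\E e^{tY}\le e^{t\E Y+t^2}$. Markov's inequality for the sum of $n$ independent copies, with $t=\pm x/2$, gives the tail bound. Since $\|\Theta^0_j\|_2\le L$, a union bound over the $2p^2$ entries that define $\delta$ gives \eqref{delta}.
\end{proof}

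\end{document}
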